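\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Seq}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Leaves of Limit Laminations]{Classification of the Leaves of Limit Laminations of Embedded Minimal Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which surfaces occur as leaves in limits of properly embedded minimal disks in Riemannian three-manifolds. They are exactly the connected open subsets of the torus and of the Klein bottle. Each of them occurs in a compact three-manifold with strictly convex boundary, and each orientable one occurs in the three-ball. This settles the general form of a question of Hoffman and White. We also extend the theorem of Bernstein and Tinaglia, that the leaves are disks or annuli, to a class of three-manifolds which may contain closed minimal surfaces.
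\end{abstract}
\maketitle

\section{Introduction}
Fix a Riemannian three-manifold $\Omega$, an exhaustion of it by open sets $\Omega_1\subset\Omega_2\subset\cdots$, and a sequence $\Seq=\{\Sigma_i\}$ of minimal disks, with $\Sigma_i$ properly embedded in $\Omega_i$. After passing to a subsequence, there is a closed set $K$ at each point of which the curvature of the $\Sigma_i$ blows up, and away from which the $\Sigma_i$ converge to a minimal lamination $\LL$. Following Bernstein and Tinaglia \cite{BT}, we call $(\Omega,K,\LL,\Seq)$ a \emph{minimal disk sequence}. The basic problem is to describe the sets $K$ and the laminations $\LL$ that arise.

When the $\Sigma_i$ meet small balls in disks, the theory of Colding and Minicozzi \cite{CM4} places $K$ in a union of Lipschitz curves, and White \cite{WhiteC1} showed that these curves may be taken to be $C^1$. The limit can be intricate even in a Euclidean domain. Its leaves need not be proper \cite{CMex}, the set $K$ can be any closed subset of a line segment \cite{HW1}, and catenoids can be leaves \cite{HW2}. The last phenomenon led Hoffman and White to the following question (see \cite{BT,HW2}).
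\begin{quote}
Is every leaf of $\LL$ a disk or an annulus? In particular, can a leaf have positive genus, or be a planar surface with three or more ends?
\end{quote}

Bernstein and Tinaglia \cite[Theorem 1.1]{BT} proved that the leaves are disks or annuli when $\Omega$ is the interior of a compact oriented three-manifold which has mean-convex boundary and contains no closed minimal surface. They left open whether the last hypothesis is needed. Tripaldi \cite{Tri} later studied arbitrary orientable $\Omega$. She showed that a leaf cannot contain a punctured surface of genus two, and that a compact leaf is a torus, a Klein bottle, or a connected sum of three or four projective planes. To our knowledge, none of these four surfaces was known to occur.

We give the complete list of leaves. The first half of the classification has no hypothesis on $\Omega$, which may be incomplete or non-orientable.

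\begin{thm}\label{MainThm}
Every leaf of a minimal disk sequence in a Riemannian three-manifold is homeomorphic to an open subset of the torus or of the Klein bottle.
\end{thm}

The second half says that there is no further restriction, even in compact manifolds with convex boundary.

\begin{thm}\label{ExampleThm}
Let $X$ be the torus or the Klein bottle. There are a compact oriented three-manifold $N$, which is the closed ball if $X$ is the torus, and an embedding of $X$ in the interior $\Omega$ of $N$, with the following property. For every closed set $K\subset X$ there are a smooth metric on $N$ with strictly convex boundary and a minimal disk sequence $(\Omega,K,\LL,\Seq)$ for which each component of $X\setminus K$ is a leaf of $\LL$. The disks are properly embedded in $\Omega$ itself.
\end{thm}

\begin{cor}
A connected surface is homeomorphic to a leaf of some minimal disk sequence if and only if it is homeomorphic to an open subset of the torus or of the Klein bottle. This remains true if $\Omega$ is required to be the interior of a compact oriented three-manifold with strictly convex boundary.
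\end{cor}

Thus the hypothesis on closed minimal surfaces in \cite{BT} cannot be dropped. With $K=\emptyset$ we obtain a closed torus as a leaf in a Riemannian ball. Other choices of $K$ give every non-compact planar surface, including those of infinite type. The blow-up set can also be two-dimensional. This is consistent with \cite{CM4,WhiteC1}, because our disks have small necks and so do not meet small balls in disks.

Although the hypothesis cannot be dropped, it can be weakened.

\begin{thm}\label{IsoThm}
Let $\Omega$ be the interior of a compact oriented three-manifold $N$ with mean-convex boundary. Suppose there is a constant $\Lambda$ such that
\begin{equation}\label{Iso}
|D|\leq\Lambda|\partial D|\quad\text{for every compact embedded minimal disk } D\subset N.
\end{equation}
Then every leaf of a minimal disk sequence in $\Omega$ is a disk or an annulus.
\end{thm}

If $N$ contains no closed minimal surface, then \eqref{Iso} holds by a theorem of White \cite[Theorem 2.1]{WhiteIso}. This is the case treated in \cite{BT}. Condition \eqref{Iso} also holds if the sectional curvature of $N$ is at most $-\kappa^2<0$, since Bol's inequality then gives $|\partial D|^2\geq4\pi|D|+\kappa^2|D|^2$; see \cite{Oss}. So the theorem covers all compact oriented hyperbolic manifolds with mean-convex boundary, many of which contain closed minimal surfaces. We do not know whether \eqref{Iso} can be replaced by the absence of closed minimal surfaces of non-negative Euler characteristic.

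The proof of Theorem \ref{MainThm} starts from the idea, due to \cite{BT} and developed in \cite{Tri}, of lifting loops from a leaf to the disks and counting the sheets between the ends of the lift. We observe that this count is an integral cohomology class. It follows that the disks approximate a planar \emph{abelian} cover of the leaf, and an Euler characteristic count bounds the genus. (Planar regular covers in general were described by Maskit \cite{Maskit}, whose theorem we do not need.) Theorem \ref{IsoThm} combines this with a version of the filling argument of \cite{BT}. It is the only result here that uses the deep estimates of \cite{CM4}.

For Theorem \ref{ExampleThm} we build minimal spheres and disks which wind many times around $X$ as they cross it. We join them in a chain by catenoidal necks near $K$, and absorb all errors in a conformal change of the metric. Circle-invariant minimal surfaces of large area have been used by Colding and De Lellis \cite{CD} and by Kramer \cite{Kramer}. The appendix of \cite{BT} contains a single non-proper disk accumulating on tori, based on an idea of Hoffman. Inserting catenoids and then correcting the metric is a device used, for a different purpose, by De Lellis, Hirsch, Lihn and Spolaor \cite{DHLS}.

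\section{Notation}
All manifolds and metrics are smooth. We write $\BB_r(x)$ for an open geodesic ball, $|\cdot|$ for the area of a surface or the length of a curve, and $A$ for the second fundamental form. Given a unit normal $\nu$ to a surface, its mean curvature vector is $H\nu$, where $H$ is the trace of $A$. By the first variation formula, the surface is minimal for the metric $e^{2\phi}g$ if and only if
\begin{equation}\label{Conf}
H=2\,\nu(\phi),
\end{equation}
where $H$ and $\nu$ are computed in $g$. A boundary is \emph{mean-convex} if its mean curvature vector points weakly inward. A surface is \emph{planar} if each of its components embeds in the sphere.

If $U\subset\Omega$ is a compact embedded surface, possibly with boundary, then $\NN_\epsilon(U)$ is the image under the exponential map of the normal vectors to $U$ of length less than $\epsilon$. We always take $\epsilon$ so small that this is an embedded interval bundle, and we denote its projection by $\Pi\colon\NN_\epsilon(U)\to U$.

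\section{Minimal Laminations}
We use laminations and their convergence as in \cite[Appendix B]{CM4} and \cite[Section 3]{BT}. Leaves are connected and carry their intrinsic topology.

\begin{defn}
Let $\Seq=\{\Sigma_i\}$ be as in the introduction, let $K\subset\Omega$ be closed, and let $\LL$ be a minimal lamination which is a closed subset of $\Omega\setminus K$. Then $(\Omega,K,\LL,\Seq)$ is a \emph{minimal disk sequence} if
\begin{enumerate}
\item each $x\in K$ is a limit of points $y_i\in\Sigma_i$ with $|A_{\Sigma_i}|(y_i)\to\infty$; and
\item on compact subsets of $\Omega\setminus K$, the $\Sigma_i$ have uniformly bounded curvature and converge to $\LL$.
\end{enumerate}
\end{defn}

The curvature bound in (2) alone implies that a subsequence converges to some minimal lamination of $\Omega\setminus K$ \cite[Appendix B]{CM4}. We need only two features of the convergence.
\begin{enumerate}
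\item[(P1)] If points $x_i\in\Sigma_i$ converge, along a subsequence, to $x\in\Omega\setminus K$, then $x$ lies on a leaf $L$. The intrinsic disks of some fixed radius about the $x_i$ converge smoothly to the corresponding disk about $x$ in $L$. The radius is uniform for $x$ in a compact subset of $\Omega\setminus K$.
\item[(P2)] Every point of a leaf is a limit of points $x_i\in\Sigma_i$.
\end{enumerate}

\section{Lifts}
In this section and the next, $L$ is a leaf of a minimal disk sequence in an arbitrary $\Omega$. We fix a compact connected subsurface $U\subset L$ with smooth, possibly empty, boundary, and a point $p\in U$.

\begin{lem}\label{LiftLem}
For $\epsilon$ small and $i$ large, $\Sigma_i\cap\NN_\epsilon(U)$ is closed in $\NN_\epsilon(U)$ and transverse to the fibers of $\Pi$. There are points $q_i\in\Sigma_i\cap\Pi^{-1}(p)$ converging to $p$. If $W$ is a compact simply connected polyhedron and $F\colon(W,w)\to(U,p)$ is continuous, then for large $i$ there is a unique continuous map
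\[
F_i\colon(W,w)\to(\Sigma_i\cap\NN_\epsilon(U),q_i)\quad\text{with}\quad\Pi\circ F_i=F,
\]
and $F_i\to F$ uniformly.
\end{lem}
\begin{proof}
The closure of $\NN_\epsilon(U)$ is compact, so it lies in $\Omega_i$ for large $i$. This gives closedness. If transversality failed along a sequence with $\epsilon\to0$ and $i\to\infty$, then tangent planes of the $\Sigma_i$ would subconverge to a plane containing a normal vector to $U$. This contradicts (P1).

By (P1), if points of $\Sigma_i$ converge to $x\in U$, then the sheets through them are eventually normal graphs over a disk of uniform radius about $x$, and these graphs tend to zero. Together with (P2) this gives the $q_i$. Triangulate $W$ so finely that the star of each vertex is mapped well inside such a disk, and continue the lift from $w$, one star at a time. Each of the finitely many edge loops that must be checked is contracted by finitely many moves across triangles. Hence the continuation is single-valued for large $i$. Uniqueness follows from transversality.
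\end{proof}

We call $F_i$ the \emph{lift} of $F$. For large $i$ it is unchanged when $U$ is enlarged. Homotopic loops have lifts with the same endpoint for large $i$, since the homotopy lifts.

Let $\widetilde U\to U$ be the connected cover defined by the loops along which both the tangent bundle and the normal bundle of $U$ are orientable. It has degree at most four, and $\widetilde U$ is orientable. The induced cover of $\NN_\epsilon(U)$ is $\widetilde U\times(-\epsilon,\epsilon)$. Let $\Gamma_i$ be the preimage of $\Sigma_i$ in it. After choosing a point of $\widetilde U$ over $p$, we may use Lemma \ref{LiftLem} to lift maps into $\widetilde U$ to maps into $\Gamma_i$.

\begin{lem}\label{PlanarLem}
For large $i$, the surface $\Gamma_i$ is planar.
\end{lem}
\begin{proof}
By transversality, the tangent and normal bundles of $\Sigma_i\cap\NN_\epsilon(U)$ are isomorphic to the pullbacks of those of $U$. They are trivial because $\Sigma_i$ is a disk. So every loop in $\Sigma_i\cap\NN_\epsilon(U)$ stays closed in the cover, and each component of $\Gamma_i$ maps homeomorphically onto a subsurface of $\Sigma_i$.
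\end{proof}

The next statement replaces the commutator arguments of \cite{BT,Tri}.

\begin{prop}\label{ClassProp}
For large $i$ there is a homomorphism $c_i\colon H_1(\widetilde U;\Z)\to\Z$ with the following property. A path in $\Gamma_i$ which projects to a loop $\gamma$ in $\widetilde U$ is closed if and only if $c_i(\gamma)=0$.
\end{prop}
\begin{proof}
The surface $\Gamma_i$ is closed in $\widetilde U\times(-\epsilon,\epsilon)$, has its boundary in $\partial\widetilde U\times(-\epsilon,\epsilon)$, and is co-oriented by the vertical direction. Let $c_i$ be the algebraic intersection number with $\Gamma_i$.

Suppose a path in $\Gamma_i$ from $q$ to $q'$ projects to $\gamma$. Close it up with the vertical segment from $q'$ to $q$, and push the resulting loop slightly upward. The new loop is homologous to $\gamma$. Its first part misses $\Gamma_i$. Its vertical part crosses $\Gamma_i$ always with the same sign, and does so at least once exactly when $q\neq q'$.
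\end{proof}

\begin{cor}\label{ClosedCor}
Suppose that $\Omega$ is oriented, and consider loops in $L$ based at $p$.
\begin{enumerate}
\item If $\alpha$ is one-sided, then the lift of $\alpha^2$ is closed for large $i$.
\item If $L$ is two-sided, then the lift of any commutator is closed for large $i$.
\end{enumerate}
\end{cor}
\begin{proof}
Choose $U$ to contain the loops. In case (2), $\widetilde U=U$ and $c_i$ vanishes on commutators. In case (1), $\widetilde U$ is a double cover, with deck transformation $j$. The map $(x,t)\mapsto(j(x),-t)$ preserves $\Gamma_i$ and reverses its co-orientation, so $c_i\circ j_*=-c_i$. The loop in $\widetilde U$ covering $\alpha^2$ has a homology class fixed by $j_*$. Hence $c_i$ vanishes on it.
\end{proof}

\section{Main Proof}

\begin{prop}\label{GenusProp}
If $\partial U\neq\emptyset$, then $\widetilde U$ has genus at most one.
\end{prop}
\begin{proof}
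Let $\widetilde U$ have genus $g\geq1$ and $b$ boundary curves. By a diagonal argument, pass to a subsequence such that, for each $\xi\in H_1(\widetilde U;\Z)$, either $c_i(\xi)=0$ for all large $i$ or $c_i(\xi)\neq0$ for all large $i$. The classes of the first kind form a finitely generated subgroup $G$, and the quotient by $G$ is torsion-free. Identify the quotient with $\Z^k$, $k\geq0$. For large $i$ the homomorphism $c_i$ descends to $\Z^k$, and any given non-zero element of $\Z^k$ is eventually outside its kernel.

Let $\widehat U\to\widetilde U$ be the associated cover, with deck group $\Z^k$. View $\widetilde U$ as a thickening of a wedge of $e$ circles, so that $1-e=2-2g-b$. Then $\widehat U$ is a thickening of a connected graph $\widehat Y$ with vertex set $\Z^k$.

We claim that the thickening of any finite subgraph $Y\subset\widehat Y$ is planar. We may assume that $Y$ is connected and contains the base vertex. Cut $Y$ at the midpoints of some edges to obtain a tree, and lift the projection of this tree to $\Gamma_i$. Every loop in $Y$ projects to a class in $G$. By Proposition \ref{ClassProp}, the lift therefore descends to $Y$ for large $i$. If two points of $Y$ have the same lift, then they differ by a deck transformation $\xi$, and $c_i(\xi)=0$ by the same proposition. Only finitely many $\xi$ carry a point of $Y$ into $Y$. So, for large $i$, this forces $\xi=0$, and the lift is injective. Since $\Gamma_i\to\widetilde U$ is a local diffeomorphism, the lift extends to an embedding of a thin thickening of $Y$. The claim follows from Lemma \ref{PlanarLem}.

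If $k=0$, the claim says that $\widetilde U$ is planar, contrary to $g\geq1$. So $k\geq1$. Let $Y_R$ consist of the vertices in $\{1,\dots,R\}^k$ and all edges of $\widehat Y$ between them. Let $W_R$ be its thickening. Call a vertex of $Y_R$ \emph{interior} if all edges of $\widehat Y$ at that vertex belong to $Y_R$. All but $O(R^{k-1})$ vertices are interior, so
\[
\chi(W_R)=(1-e)R^k+O(R^{k-1}).
\]
Next we bound the number $b_R$ of boundary curves of $W_R$. At most $2e$ of them pass any one vertex, so $O(R^{k-1})$ of them pass a non-interior vertex. Each of the others is a component of $\partial\widehat U$. Mark one point on each boundary curve of $\widetilde U$, at a place where the curve passes the vertex. Each of the remaining curves contains a preimage of a marked point next to a vertex of $Y_R$, and there are $bR^k$ such preimages. Hence $b_R\leq bR^k+O(R^{k-1})$.

As $W_R$ is planar, $\chi(W_R)+b_R$ is twice its number of components. Therefore
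\[
0<\chi(W_R)+b_R\leq(2-2g)R^k+O(R^{k-1}).
\]
Letting $R\to\infty$ gives $g\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let $U\subset L$ be a compact connected subsurface with non-empty boundary. By the Riemann--Hurwitz formula, the genus of an orientable surface does not decrease on passing to a finite cover. So if $U$ is orientable, Proposition \ref{GenusProp} shows that it has genus at most one. If $U$ is non-orientable with $n$ cross-caps, then $\widetilde U$ covers the orientation cover of $U$, which has genus $n-1$. Hence $n\leq2$.

By the classification of surfaces \cite{Richards}, $L$ is therefore the complement of a closed, totally disconnected set in the sphere, the projective plane, the torus or the Klein bottle. A proper open subset of the sphere embeds in the torus. A proper open subset of the projective plane embeds in the M\"obius band, hence in the Klein bottle. Finally, $L$ is neither the sphere nor the projective plane. Otherwise, Lemma \ref{LiftLem}, applied to the universal cover of $U=L$, would give a local homeomorphism from the sphere to the disk $\Sigma_i$.
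\end{proof}

\section{Disks and Annuli}
In this section $N$ satisfies the hypotheses of Theorem \ref{IsoThm}. We regard $N$ as a domain in a closed Riemannian manifold, in which all balls are taken. We first show that \eqref{Iso} rules out small necks.

\begin{lem}\label{HullLem}
There is an $r_1>0$ with the following property. If $x\in N$, $r\leq r_1$, and $D\subset N$ is a compact embedded minimal disk with $\partial D\subset\BB_r(x)$, then $D\subset\BB_r(x)$.
\end{lem}
\begin{proof}
Write $\rho=\dist(x,\cdot)$ and $\BB_t=\BB_t(x)$. Choose a small $r_0$, independent of $x$, such that $\rho^2$ is smooth and strictly convex on $\BB_{r_0}$. Let $6r<r_0$ and put $a=|D\setminus\BB_{3r}|$. By the maximum principle, it suffices to show that $a=0$.

For almost every $t\in(2r,3r)$, the set $D\cap\partial\BB_t$ is a finite union of Jordan curves. The disks in $D$ bounded by the outermost of these curves cover $D\setminus\BB_t$. So $a\leq\Lambda|D\cap\partial\BB_t|$, and the coarea formula gives
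\begin{equation}\label{Coarea}
ra\leq\Lambda\,|D\cap(\BB_{3r}\setminus\BB_{2r})|.
\end{equation}
Fix a cutoff function $\zeta$ equal to $1$ on $[0,r_0/2]$ and to $0$ on $[r_0,\infty)$. Consider the Lipschitz vector field $V=\psi(\rho)\nabla\rho$, where
\[
\psi=0\ \text{ on }[0,r],\qquad\psi=\rho-r\ \text{ on }[r,3r],\qquad\psi=6r^2\zeta(\rho)/\rho\ \text{ on }[3r,\infty).
\]
With $\theta=|\nabla^D\rho|^2\in[0,1]$, we have
\[
\Div_DV=\psi'\theta+\frac{\psi}{\rho}\bigl(2-\theta+O(\rho^2)\bigr).
\]
For $r_0$ small, this is non-negative on $\BB_{3r}$ and at least $1/4$ on $\BB_{3r}\setminus\BB_{2r}$. Outside $\BB_{3r}$ it equals
\[
\frac{6r^2\zeta}{\rho^2}\bigl(2-2\theta+O(\rho^2)\bigr)+\frac{6r^2\zeta'\theta}{\rho}\geq-Cr^2,
\]
where $C$ depends only on the ambient manifold. Since $D$ is minimal and $V$ vanishes on $\partial D$, the integral of $\Div_DV$ is zero. Hence $|D\cap(\BB_{3r}\setminus\BB_{2r})|\leq4Cr^2a$. With \eqref{Coarea}, this forces $a=0$ once $4C\Lambda r<1$.
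\end{proof}

In particular, if an embedded minimal disk in $N$ meets a small ball in a proper surface, then each component of the intersection is a disk.

\begin{lem}\label{FillLem}
If a loop $\gamma$ in a leaf $L$ has a closed lift for infinitely many $i$, then $\gamma$ is null-homotopic in $L$.
\end{lem}
\begin{proof}
We may take $\gamma$ to be immersed, with finitely many transverse double points. Along a subsequence, the closed lifts have their double points at the same parameter values, so their images are copies of one finite graph. The fundamental group of a graph is normally generated by embedded cycles. It therefore suffices to contract a loop $\sigma$ in $L$ which is the projection and the limit of piecewise smooth Jordan curves $\sigma_i\subset\Sigma_i$ of bounded length. Let $D_i\subset\Sigma_i$ be the disk bounded by $\sigma_i$. By \eqref{Iso}, the areas $|D_i|$ are bounded.

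Suppose that points $x_i\in D_i$ subconverge to $x\in N$. We claim that $|A|(x_i)$ stays bounded and that $x\notin K$. This is clear if $x\in\sigma$. Otherwise, choose a small ball $\BB_r(x)$ which misses the $\sigma_i$. The component $\Delta_i$ of $D_i\cap\BB_r(x)$ containing $x_i$ is a disk, by Lemma \ref{HullLem}, and has bounded area. By Theorem \ref{SS}, its curvature is bounded on $\BB_{r/2}(x)$. If $x\in K$, we may assume that the closure of $\BB_r(x)$ lies in $\Omega_i$. There are then points $y_i\in\Sigma_i$ converging to $x$ at which the curvature blows up. They lie in components $\Delta_i'\neq\Delta_i$ of $\Sigma_i\cap\BB_r(x)$, and these components are also disks. This contradicts Theorem \ref{OneSided} and proves the claim.

The $D_i$ thus have bounded curvature and bounded area. So every point of $D_i$ is joined to $\sigma_i$ by a path in $D_i$ of uniformly bounded length. Any limit of such paths starts on $\sigma$ and avoids $K$. It also avoids $\partial N$. Indeed, at its first point on $\partial N$, small disks in the $D_i$ would subconverge to a minimal disk in $N$ which touches $\partial N$ and contains earlier points of the path. This is impossible by the strong maximum principle.

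Hence the set of limit points of the $D_i$ is a compact subset of $\Omega\setminus K$. By (P1), each of its points is reached from $\sigma$ by a path in $L$ of bounded length which stays in this compact set. The uniform radius in (P1) then shows that the set lies in the interior of a compact subsurface $U\subset L$. For large $i$ we have $D_i\subset\NN_\epsilon(U)$, and $\Pi|_{D_i}$ contracts $\sigma$ in $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IsoThm}]
If $L$ contained a one-sided loop $\alpha$, then $\alpha^2$ would be trivial by Corollary \ref{ClosedCor} and Lemma \ref{FillLem}. The only surface with torsion in its fundamental group is the projective plane, which Theorem \ref{MainThm} excludes. So $L$ is two-sided and orientable. The same two results now show that $\pi_1(L)$ is abelian. Since $L$ is not a sphere, it is a disk, an annulus or a torus.

Suppose that $L$ is a torus, and take $U=L$. By Lemma \ref{FillLem}, each non-zero class $\xi$ has $c_i(\xi)\neq0$ for large $i$. Consider a union of $R\times R$ fundamental squares in the universal cover of $L$. For large $i$ it lifts to $\Sigma_i$, and the lift is injective by Proposition \ref{ClassProp}. The image is an embedded minimal disk with area comparable to $R^2$ and boundary length comparable to $R$. For large $R$ this contradicts \eqref{Iso}.
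\end{proof}

\section{Examples}
We now prove Theorem \ref{ExampleThm}, treating the torus and the Klein bottle together.

\subsection{The background metric}
Fix a smooth non-decreasing function $\beta$ equal to $0$ on $(-\infty,3/2]$ and to $1$ on $[2,\infty)$, and set
\[
f(z)=1+\sum_{j\geq1}e^{-2^j}\beta(2^j|z|).
\]
This function is smooth and even, $f(0)=1$, and $f(z)>1$ for $z\neq0$. On the interval $I_j=[2^{-j},\frac32\,2^{-j}]$ it has the constant value $1+\sum_{i>j}e^{-2^i}$. Let
\[
M=(\R/2\pi\Z)^2\times[-1,1],\qquad g_0=f(z)^2dx^2+dy^2+dz^2,\qquad T=\{z=0\}.
\]
The metric is flat where $z\in I_j$. By Clairaut's relation, for $0<c\leq1$ the $y$-invariant surfaces $x=x(z)$ with
\begin{equation}\label{Clairaut}
\frac{dx}{dz}=v_c(z):=\frac{c}{f\sqrt{f^2-c^2}}
\end{equation}
are totally geodesic. When $c=1$ we require $z\neq0$. The tangential gradient of $z$ along these surfaces satisfies
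\begin{equation}\label{Slope}
|\nabla z|^2=1-c^2f^{-2}.
\end{equation}
The function $v_c(z)$ is strictly increasing in $c$, and $v_1$ is not integrable at $0$. So $\Theta(c)=\int_{-1}^1v_c\,dz$ is an increasing bijection from $(0,1)$ to $(0,\infty)$.

Let $Y$ be the odd function on $\{0<|z|\leq1\}$ with $Y'=v_1$ and $Y(\pm1)=0$. On $M\setminus T$ define
\[
s=x-Y(z)\in\R/2\pi\Z,\qquad P_b^\pm=\{s=b,\ \pm z>0\}.
\]
The $P^\pm_b$ are totally geodesic and spiral onto $T$. The variation of $Y$ on $I_j$ tends to infinity with $j$. So, for large $j$, the part of any $P_b^+$ with $z$ in the interior of $I_j$ projects onto all of $T$.

The map $\iota(x,y,z)=(-x,y+\pi,-z)$ is a free, orientation-preserving isometric involution of $M$, and $s\circ\iota=-s$. The quotient $T/\iota$ is a Klein bottle.

We now define $N$, using $(s,y,z)$ as collar coordinates near $z=\pm1$. Let $\mathbb D$ be the closed unit disk. Attach the solid torus $(\R/2\pi\Z)\times\mathbb D$ along $\{z=1\}$ so that the circle $\{s=b\}$ bounds $\{b\}\times\mathbb D$. Remove from this solid torus a small open round ball centered at $(\pi,0)$.
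\begin{itemize}
\item In the \emph{torus case}, put $X=T$. Attach a second solid torus $\mathbb D\times(\R/2\pi\Z)$ along $\{z=-1\}$, with $s$ parametrizing $\partial\mathbb D$ and $y$ the second factor. The result $N$ is the three-sphere with an open ball removed, that is, a closed ball.
\item In the \emph{Klein bottle case}, put $X=T/\iota$, and replace $M$ by $M/\iota$, whose boundary is the single torus $\{z=1\}$. We describe objects in $M/\iota$ by their $\iota$-invariant preimages in $M$. A modification made in $\{z>0\}$ is understood to be repeated in $\{z<0\}$ by means of $\iota$.
\end{itemize}
For $|b|<\epsilon_1$, with $\epsilon_1<\pi/4$ small, the following surfaces are pairwise disjoint and continue the $P^\pm$ smoothly beyond $M$:
\begin{itemize}
\item the disks $D_b=\{b\}\times\mathbb D$, which cap off $P_b^+$;
\item the annuli $E_b=(\{\pi+b\}\times\mathbb D)\cap N$, which join $P^+_{\pi+b}$ to $\partial N$;
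\item in the torus case, annuli $R_b$ which join $P^-_{\pi/2+b}$ to $P^-_{-\pi/2-b}$, obtained as products of a circle with a smooth family of parallel arcs in $\mathbb D$.
\end{itemize}

\begin{lem}\label{BackgroundLem}
After decreasing $\epsilon_1$, there is a metric $g_1$ on $N$ which extends $g_0$, has strictly convex boundary, and makes the $D_b$, $E_b$ and $R_b$ minimal for all $|b|<\epsilon_1$.
\end{lem}
\begin{proof}
Extend $g_0$ slightly past $|z|=1$ by the same formula, so that the three families are minimal near $M$. The $E_b$ meet $\partial N$ transversely in parallel circles. So we can identify a collar of $\partial N$ with a collar of the boundary of the Euclidean unit ball in such a way that, for small $b$, the $E_b$ are horizontal planes there. Extend the metric arbitrarily to the rest of $N$.

Each family is a foliation. Let $\nu$ be its unit normal field and $H$ the mean curvature of its leaves. Near the leaf $b=0$, solve $\nu(\phi)=H/2$ along the flow lines of $\nu$, with $\phi=0$ on that leaf. Since $H=0$ near $M\cup\partial N$, the solution vanishes near $M\cup\partial N$ for small $b$. Multiply it by a cutoff function of $b$ which equals $1$ near $0$, and apply \eqref{Conf}.
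\end{proof}

\subsection{Necks}
Two nearby parallel planes can be joined by a neck at the cost of a small change of metric. The point is that the neck is much narrower than the distance between the planes.

\begin{lem}\label{NeckLem}
Fix $r,\rho>0$ and let $Z=\{(w,h)\in\R^2\times\R:|w|<3r,\ |h|<\rho\}$. For small $\tau>0$ put $\delta=\tau\arccosh(r/\tau)$. There are a properly embedded annulus $C_\tau\subset Z$ and a function $\phi_\tau\in C_c^\infty(Z)$ such that:
\begin{enumerate}
\item where $|w|\geq2r$, the annulus $C_\tau$ consists of the planes $h=\pm\delta$;
\item where $|w|\leq r$, it is the catenoid $|w|=\tau\cosh(h/\tau)$, and $\phi_\tau=0$;
\item $C_\tau$ is minimal for $e^{2\phi_\tau}(|dw|^2+dh^2)$;
\item $\delta\to0$, and $\phi_\tau\to0$ in $C^\infty$, as $\tau\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a cutoff function $\chi(|w|)$ equal to $1$ near $|w|=r$ and to $0$ near $|w|=2r$. On $r\leq|w|\leq2r$ put
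\[
u=\delta+\chi\cdot\bigl(\tau\arccosh(|w|/\tau)-\delta\bigr),
\]
and define $C_\tau$ there to be the graphs $h=\pm u$. We have $u-\delta=O(\tau)$ in every $C^k$ norm. So, with $W=\sqrt{1+|\nabla u|^2}$, the mean curvature $H=\Div(\nabla u/W)$ of the upper graph is $O(\tau)$ in every $C^k$ norm. It vanishes near $|w|=r$ and $|w|=2r$.

Fix an even cutoff function $\zeta(h)$ with compact support in $(-\rho,\rho)$, equal to $1$ for $|h|\leq\rho/2$. Set
\[
\phi_\tau=\frac{H}{4uW}\,(h^2-u^2)\,\zeta(h)
\]
where $r\leq|w|\leq2r$, and $\phi_\tau=0$ elsewhere. On the upper graph, with upward normal $\nu$, we have $\nabla(h^2-u^2)=2uW\nu$. Hence $2\nu(\phi_\tau)=H$, which is \eqref{Conf}. The lower graph is minimal by symmetry. Finally, in every $C^k$ norm, $\phi_\tau=O(\tau/\delta)$, and $\tau/\delta=1/\arccosh(r/\tau)\to0$.
\end{proof}

\subsection{The disks}
Fix a closed set $K\subset X$. On $M\setminus T$ let $\sigma$ denote the distance from $s$ to $\frac\pi2\Z$. Starting from $z_1=1$ and $\epsilon_1$, we construct inductively decreasing sequences of positive numbers $z_n$ and $\epsilon_n$, surfaces $\Sigma_n\subset N$, and functions $\phi_n\in C^\infty(N)$, with the following properties.
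\begin{enumerate}
\item[(a)] $\Sigma_n$ is a compact embedded disk with $\partial\Sigma_n=\Sigma_n\cap\partial N$, and it is minimal for $e^{2\phi_n}g_1$.
\item[(b)] $\|\phi_n\|_{C^n}\leq2^{-n}$. The support of $\phi_n$ lies in $\{z_{n+1}<|z|<z_n,\ \sigma>\epsilon_{n+1}\}$ and misses $\Sigma_1,\dots,\Sigma_{n-1}$.
\item[(c)] $\sigma<\epsilon_n$ on $\Sigma_n\cap\{z_n\leq|z|\leq1\}$.
\item[(d)] $\Sigma_n\cap\{|z|\leq z_{n+1}\}$ is a finite union of solutions of \eqref{Clairaut} with $c<1$.
\end{enumerate}
Suppose that $z_n$, $\epsilon_n$ and the \emph{earlier disks} $\Sigma_1,\dots,\Sigma_{n-1}$ have been constructed.

\smallskip
\emph{Step 1: Avoiding the earlier disks.}
By (d), $s$ is a strictly monotone function of $z$ along each of the finitely many pieces of the earlier disks in $\{0<|z|\leq z_n\}$. So the values of $|z|$ at which these pieces meet $\{\sigma=0\}$ form a locally finite subset of $(0,z_n]$. Call these values exceptional.

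Choose $j$ so large that $I_j\subset(0,\min\{z_n,1/n\})$ and the part of each $P^+_b$ over the interior of $I_j$ projects onto $T$. If $K=\emptyset$, put $m=1$. Otherwise, choose an even number $m$ and distinct points $p_1,\dots,p_{m-1}\in P_0^+$ such that
\begin{itemize}
\item their heights are non-exceptional and lie in the interior of $I_j$; and
\item the set $\{p_1,\dots,p_{m-1}\}$ is within Hausdorff distance $3/n$ of $K$.
\end{itemize}
Choose $r<1/n$ so small that the $\BB_{5r}(p_k)$ are disjoint Euclidean balls which lie in $\{z\in I_j\}$ and miss the earlier disks.

Next choose $0<\eta<\eta'<\min I_j$ such that $[\eta,\eta']$ contains no exceptional value. Finally, choose $\epsilon\in(0,\epsilon_n)$ so small that the earlier disks miss
\[
\{\eta\leq|z|\leq\eta',\ \sigma\leq\epsilon\},
\]
and that $P_b^+$ passes within distance $r$ of every $p_k$ whenever $|b|\leq\epsilon$. Put $J=(\epsilon/2,\epsilon)$, $z_{n+1}=\eta$ and $\epsilon_{n+1}=\epsilon/2$.

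\smallskip
\emph{Step 2: Placing the necks.}
We will choose numbers
\[
b_{-m}<\dots<b_{-1}<b_1<\dots<b_{m-1}\ \text{ in }J,\qquad b_m\in\pi+J.
\]
For $1\leq k\leq m-1$, let the \emph{$k$-th pair} of indices be $\{-k-1,-k\}$ if $k$ is odd, and $\{k,k+1\}$ if $k$ is even. These are disjoint pairs of consecutive indices. None contains $m$, because $m$ is even whenever there are any pairs.

First choose provisional values which are ordered as above, except that the two indices of the $k$-th pair share a value $\bar b_k$. In $\BB_{5r}(p_k)$ take a cylinder $Z_k$ as in Lemma \ref{NeckLem}, with its middle plane $\{h=0\}$ in $P^+_{\bar b_k}$. Since $f$ is constant there, $h$ is a constant multiple of $s-\bar b_k$ on $Z_k$. Take its height $\rho$ so small that, on the closure of $Z_k$, the function $s$ stays in $J$ and avoids all the other provisional values.

Now fix a small $\tau<1/n$. Separate the two values of the $k$-th pair so that the corresponding surfaces $P^+_b$ meet $Z_k$ in the planes $h=\pm\delta$. If $\tau$ is small enough, the $b_l$ are ordered as required, and no other $P^+_{b_l}$ meets $Z_k$. Moreover, the functions given by Lemma \ref{NeckLem} in the cylinders $Z_k$ have a sum $\phi'$ with $\|\phi'\|_{C^n}\leq2^{-n-1}$.

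We also need numbers $a_k$ for $k=\pm1,\dots,\pm m$. In the torus case, choose $d_1<\dots<d_m$ in $J$ and put $a_{\pm k}=\pm(\pi/2+d_k)$. In the Klein bottle case, put $a_k=-b_{-k}$. In both cases, each of the sequences $(a_k)$ and $(b_k)$ is increasing and lies in an interval of length less than $2\pi$. The distance from each of their terms to $\frac\pi2\Z$ lies in $J$.

\smallskip
\emph{Step 3: Crossing $T$.}
For a large integer $\ell$, define $c_k\in(0,1)$ and $x_k\colon[-1,1]\to\R$ by
\[
\Theta(c_k)=b_k-a_k+2\pi\ell,\qquad x_k(z)=a_k+\int_{-1}^zv_{c_k}.
\]
Let $\bar x_k=a_k+Y$ for $z<0$, and $\bar x_k=b_k+2\pi\ell+Y$ for $z>0$. The graph of $\bar x_k$ is $P^-_{a_k}\cup P^+_{b_k}$, and $\bar x_k=x_k$ at $z=\pm1$. As $\ell\to\infty$ we have $c_k\to1$, and so $x_k-\bar x_k\to0$ in $C^\infty$ on $\{|z|\geq\eta\}$.

Fix an even function $\chi(z)$, with values in $[0,1]$, which equals $1$ near $\{|z|\leq\eta\}$ and $0$ near $\{|z|\geq\eta'\}$. Define the annulus
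\[
G_k=\{x=\chi x_k+(1-\chi)\bar x_k\}\subset M.
\]
These annuli are pairwise disjoint. Indeed, for $k<l$ the function $x_l-x_k$ is monotone, because $v_c$ is monotone in $c$. Its values at $z=\pm1$ lie in $(0,2\pi)$, so all its values do. The same is true of $\bar x_l-\bar x_k$, and hence of any convex combination of the two.

In the Klein bottle case, $c_{-k}=c_k$ and $x_{-k}(z)=2\pi\ell-x_k(-z)$, and likewise for $\bar x_k$. So $\iota(G_k)=G_{-k}$. These two annuli define a single embedded annulus in $M/\iota$, with boundary circles $\{s=b_k\}$ and $\{s=b_{-k}\}$ in $\{z=1\}$.

Each $G_k$ is totally geodesic except on a compact part of $\{\eta<|z|<\eta'\}$. For $\eta\leq z\leq\eta'$ it is the zero set of
\[
\omega_k=s-b_k-e_k(z),\qquad e_k=\chi\cdot(x_k-\bar x_k).
\]
Here $e_k\to0$ in $C^\infty$ as $\ell\to\infty$. So the mean curvature $H_k(z)$ of $G_k$, with respect to the normal $\nabla\omega_k/|\nabla\omega_k|$, also tends to $0$ in $C^\infty$. Fix cutoff functions $\zeta_k(s)$, independent of $\ell$, which equal $1$ near $b_k$ and have disjoint supports in $\{\sigma\in J\}$. For large $\ell$, the function
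\[
\sum_k\frac{H_k(z)}{2|\nabla\omega_k|}\,\omega_k\,\zeta_k(s)
\]
satisfies \eqref{Conf} along every $G_k$ in this range of heights. It tends to $0$ in $C^\infty$ as $\ell\to\infty$. Do the same for $-\eta'\leq z\leq-\eta$ with $a_k$ in place of $b_k$, or use $\iota$ in the Klein bottle case. Let $\phi''$ be the sum of the two functions, extended by zero.

Fix $\ell$ so large that $\|\phi''\|_{C^n}\leq2^{-n-1}$ and that, on every $G_k$ and in the metric $g_0$,
\begin{equation}\label{Bounds}
|A|\leq1,\qquad\bigl|\,|\nabla z|^2-(1-f^{-2})\bigr|\leq1/n.
\end{equation}
The second inequality can be arranged by \eqref{Slope}, because $c_k\to1$ and $e_k\to0$.

\smallskip
\emph{Step 4: Assembling the disk.}
Attach $D_{b_k}$ to the upper end of $G_k$ for $k\neq m$, and attach $E_{b_m-\pi}$ to the upper end of $G_m$. In the torus case, also join the lower ends of $G_k$ and $G_{-k}$ by $R_{d_k}$. In either case we obtain disjoint embedded surfaces $S_1,\dots,S_m$ in $N$, where $S_k$ contains $G_k$ and $G_{-k}$. For $k<m$ the surface $S_k$ is a sphere, while $S_m$ is a disk with boundary in $\partial N$.

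These surfaces meet $Z_k$ in exactly two planes, one in $S_k$ and one in $S_{k+1}$. Replace the two planes by the neck $C_\tau$, for each $k$. The result $\Sigma_n$ is the connected sum of $S_1,\dots,S_m$, and so is a disk. Put $\phi_n=\phi'+\phi''$. The two summands have disjoint supports, so (a) holds. The choices in Step 1 give (b). Properties (c) and (d) hold because $\Sigma_n$ agrees with the $P^-_{a_k}$ and $P^+_{b_k}$ for $z_n\leq|z|\leq1$, and with the graphs of the $x_k$ for $|z|\leq\eta$. This completes the induction.

\subsection{The limit}
\begin{proof}[Proof of Theorem \ref{ExampleThm}]
By (b), the series $\phi=\sum\phi_n$ converges in $C^\infty(N)$. Its sum vanishes near $\partial N$, so $\partial N$ is strictly convex for the smooth metric $g=e^{2\phi}g_1$.

The support of $\phi_n$ misses $\Sigma_l$ for $l<n$ by (b). For $l>n$ we have $z_l\leq z_{n+1}$ and $\epsilon_l\leq\epsilon_{n+1}$, so it misses $\Sigma_l$ by (b) and (c). Hence $\phi-\phi_n$ vanishes to first order along $\Sigma_n$. By \eqref{Conf}, every $\Sigma_n$ is minimal for the one metric $g$. Its interior is a disk properly embedded in $\Omega$.

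The union of the cylinders $Z_k$ of the $n$-th stage converges to $K$ in the Hausdorff sense, and is empty if $K$ is. Each cylinder contains the waist of a catenoid, where $|A|=\sqrt2/\tau>n$. So the curvature blows up at every point of $K$. Outside the cylinders, the curvature of $\Sigma_n$ is bounded independently of $n$. This follows from \eqref{Bounds} in $M$, and from the smoothness of the families $D_b$, $E_b$ and $R_b$ elsewhere. After passing to a subsequence, we therefore have a minimal disk sequence $(\Omega,K,\LL,\Seq)$.

It remains to identify the leaves. Outside the cylinders, $\Sigma_n$ contains the part of $P^+_{b_1}$ with $z\in I_j$, where $I_j\subset(0,1/n)$, and this part projects onto $T$. So every point of $X\setminus K$ lies on a leaf of $\LL$. By \eqref{Bounds} and (P1), the tangential gradient of $z$ along any leaf in $M$ satisfies
\[
|\nabla z|^2=1-f(z)^{-2}\leq Cz^2
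\]
in the metric $g_0$. By Gronwall's inequality, a leaf which meets $X$ is contained in $X$. Thus $X\setminus K$ is partitioned into leaves, each of which is connected and open in $X$. These leaves are the components of $X\setminus K$.
\end{proof}

\appendix
\section{Curvature Estimates}
We record the two estimates used in Lemma \ref{FillLem}, in the form in which they are applied. In both, $x$ is a point of a Riemannian three-manifold, and $r>0$ is small in terms of the geometry near $x$. The first is due to Schoen and Simon \cite{SS}; see also \cite[Appendix B]{BT}.

\begin{thm}\label{SS}
If $\Delta_i$ are minimal disks properly embedded in $\BB_r(x)$ with uniformly bounded area, then their curvatures are uniformly bounded on $\BB_{r/2}(x)$.
\end{thm}

The second is the one-sided curvature estimate of Colding and Minicozzi \cite[Theorem 0.2 and Corollary 0.4]{CM4}. For their theory in small balls of a Riemannian three-manifold, see \cite{MR} and the final remark of \cite{WhiteC1}.

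\begin{thm}\label{OneSided}
Let $\Delta_i$ and $\Delta_i'$ be disjoint minimal disks properly embedded in $\BB_r(x)$. If $x_i\in\Delta_i$ and $y_i\in\Delta_i'$ both converge to $x$, then $|A_{\Delta_i'}|(y_i)$ is bounded.
\end{thm}

\end{document}
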